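\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\hC}{\widehat{C}}

\title{Effective Resistances in Non-Expander Graphs:\\ Tight Query Bounds for Every Approximation Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many adjacency list queries are needed to approximate the effective resistance of an adjacent pair $s,t$ in an $n$-vertex graph, with no expansion assumption. Cai, Chen and Peng showed that ratio $1.01$ needs $\Omega(n)$ queries when all vertices other than $s$ and $t$ have degree at most $3$.

For every fixed maximum degree $d\ge3$, we determine the query complexity of \emph{every} approximation ratio $\alpha$ up to a constant factor:
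\begin{enumerate}
\item For $1\le\alpha\le d/2$, it is $\Theta\big(\sqrt n+(d/2-\alpha)n\big)$.
\item For $\alpha=d/2+\eps$ with $0<\eps<1/2$, it is $\Theta\big(\min\{\sqrt n,\sqrt{\log(1/\eps)/\eps}\}\big)$. Larger ratios need no queries.
\end{enumerate}
So there is a sharp threshold at $d/2$. In graphs of maximum degree $3$, every fixed ratio below $3/2$ needs $\Theta(n)$ queries, the ratio $3/2$ needs $\Theta(\sqrt n)$, and every fixed ratio above $3/2$ needs $O(1)$. The threshold remains at $d/2$ when $d=o(n)$ grows with $n$. If the degrees of $s$ and $t$ are unrestricted, then every constant ratio needs $\Omega(n)$ queries.
\end{abstract}

\section{Introduction}\label{sec:intro}

View a graph $G$ as a network of unit resistors. The effective resistance $R_G(s,t)$ is the voltage needed to drive one unit of current from $s$ to $t$. When $(s,t)$ is an edge, it is also the probability that this edge lies in a uniform spanning tree, and it is the sampling weight of the edge in spectral sparsification~\cite{SS}. On expanders it can be estimated accurately from a small part of the graph~\cite{AKP,PLYG,LS}.

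Cai, Chen and Peng~\cite{CCP} showed that the situation is different without expansion, even for adjacent $s$ and $t$. Their main theorem is an $\Omega(n)$ lower bound for ratio $1.01$ on graphs whose other vertices have degree at most $3$. For maximum degree $d\ge4$, they also proved that ratio $1+c\min\{d,\ell\}$ needs $\Omega(nd/\ell)$ queries, where $c>0$ is a small constant. On the other hand, ratio $(d+1)/2$ is achievable with no queries at all. This leaves two questions. What is the best ratio achievable with $o(n)$ queries? And how many queries does a given ratio cost? We answer both.

As in~\cite{CCP}, an \emph{$\alpha$-approximation} of $R$ is a number in $[R/\alpha,R]$. Let $Q(n,d,\alpha)$ be the least worst-case number of queries with which a randomized algorithm outputs an $\alpha$-approximation of $R_G(s,t)$ with probability at least $0.6$, for every simple $n$-vertex graph $G$ of maximum degree at most $d$ and every edge $(s,t)$. All our algorithms succeed with probability at least $2/3$.

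\vspace{.1in}
\noindent\textbf{Fixed degree.} Our main result covers the whole range of $\alpha$, which may depend on $n$.

\begin{theorem}\label{thm:main}
Fix $d\ge3$. For all $n\ge16d$ and $\alpha\ge1$,
\[
Q(n,d,\alpha)=
\begin{cases}
\Theta\big(\sqrt n+(d/2-\alpha)\,n\big) & \text{if } \alpha\le d/2,\\[3pt]
\Theta\Big(\min\Big\{\sqrt n,\ \sqrt{\log(1/\eps)/\eps}\Big\}\Big) & \text{if } \alpha=d/2+\eps,\ 0<\eps<1/2,\\[3pt]
0 & \text{if } \alpha\ge(d+1)/2.
\end{cases}
\]
The implied constants depend only on $d$.
\end{theorem}

For $d=3$, this raises the ratio $1.01$ of~\cite{CCP} to any constant below $3/2$, which is optimal, and it makes no exception for the degrees of $s$ and $t$. The number $d/2$ has a natural meaning. An edge of the infinite $d$-regular tree has resistance $1$ if the boundary at infinity is left free, and resistance $2/d$ if it is wired together (see~\cite{LP}). Our algorithms show that no graph creates a larger ambiguity that survives $O(\sqrt n)$ queries.

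\vspace{.1in}
\noindent\textbf{Growing degree.} Below the threshold we obtain bounds that are uniform in $d$.

\begin{theorem}\label{thm:uniform}
For all $d\ge3$, $n\ge16d$ and $1\le\alpha\le d/2$, with universal implied constants,
\[
\Omega\big(n\,(d/\alpha-2)\big)\ \le\ Q(n,d,\alpha)\ \le\ O\big(n\,(d/\alpha-2)+\sqrt{nd}\big).
\]
\end{theorem}

The two bounds match whenever $\alpha\le\frac d2(1-\sqrt{d/n})$. In particular, for every $d=o(n)$, ratio $d/2$ is achievable with $o(n)$ queries, while ratio $(1-\eta)d/2$ is not for any fixed $\eta>0$. When $d$ grows with $n$, we do not determine the order of $Q$ in the remaining window $\frac d2(1-\sqrt{d/n})<\alpha<\frac{d+1}2$.

\vspace{.1in}
\noindent\textbf{Unrestricted degrees at $s$ and $t$.} The main theorem of~\cite{CCP} is stated for graphs with no degree bound at $s$ and $t$. For that class, $1.01$ can be replaced by any constant.

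\begin{theorem}\label{thm:free}
Let $d\ge3$, $n\ge16d$ and $1\le\alpha\le n/36$. On $n$-vertex graphs in which all vertices except the adjacent pair $s,t$ have degree at most $d$, the query complexity of $\alpha$-approximating $R_G(s,t)$ is $\Theta(nd/\alpha)$, with universal implied constants.
\end{theorem}

\noindent\textbf{Techniques.} The linear lower bound hides a few edges between two expanders, as in~\cite{CCP}. We feed the current into the expanders through trees, so that $\ell$ hidden edges already bring the resistance within $O(1/\ell)$ of the wired value. The matching algorithm contracts two balls around $s$ and $t$ and tests the conductance between them. A constant-factor test at this scale is enough to decide whether the resistance is very close to the wired value.

Above the threshold, the main ingredient is an inequality (Lemma~\ref{lem:cross}) that charges any conductance beyond $d/2$ to the edges where the breadth-first trees of $s$ and $t$ touch. Colliding random walks find such an edge. The factor $\sqrt{\log(1/\eps)}$ is the price of not knowing the depth at which the trees touch, and we prove that it must be paid.

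\subsection{Related Work}

The closest work is~\cite{CCP}, whose edge-switching argument we reuse in Section~\ref{sec:linear}. Yang et al.~\cite{YLLLW} restate the bound of~\cite{CCP} in terms of the condition number. Local algorithms for well-mixing graphs were given in~\cite{AKP,PLYG,LS}. Yang et al.~\cite{YLLW} improved the dependence on the error $\eps$ and proved an $\Omega(1/\eps)$ lower bound on expanders. Cui, Wei and Yang~\cite{CWY} give faster estimators through PageRank, together with a query lower bound based on edge swaps. These algorithms aim at small error, and their cost grows as the spectral gap shrinks.

The estimator in Lemma~\ref{lem:coarse}, which counts excursions from $s$ that reach $t$, is due to Peng, Lopatta, Yoshida and Goranci~\cite{PLYG}. We only adapt its analysis. Collisions of walks from the two endpoints are also used in~\cite{PLYG}, following the bidirectional approach of Banerjee and Lofgren~\cite{BL}.

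Lower bounds of order $\sqrt n$ based on the difficulty of finding a cycle go back to Goldreich and Ron~\cite{GR}. Alon et al.~\cite{AGJL} prove such a bound for finding an $s$--$t$ path in a random regular graph. The graphs in Section~\ref{sec:birthday} modify the welded trees of Childs et al.~\cite{CCDFGS}, and the idea of embedding the explored tree at random comes from that paper. Our additions are the shortcuts at a random depth and a collision estimate that is tight up to a constant factor.

\vspace{.1in}
\noindent\textbf{Organization.} Section~\ref{sec:prelim} collects notation and standard facts, and Section~\ref{sec:bfs} proves two bounds on conductance. Sections~\ref{sec:linear} and~\ref{sec:birthday} contain the lower bounds. Sections~\ref{sec:below} and~\ref{sec:above} contain the algorithms.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{The model.} Graphs are simple, undirected and unweighted, with vertex set $[n]$, and they need not be connected. We write $d(v)$ for the degree of $v$. An algorithm is given $n,d,\alpha,s,t$. It may query the degree of a vertex or its $i$-th neighbor, and it may sample a uniform vertex, which it can simulate with its own coins. We count only queries. The notation $O_d,\Omega_d$ hides constants depending on $d$. Throughout, $d\ge3$ and
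\[
b:=d-1 .
\]

\noindent\textbf{Conductance.} Let $G^\circ$ be $G$ without the edge $(s,t)$, and let $r_G\in(0,\infty]$ be the effective resistance between $s$ and $t$ in $G^\circ$. By the parallel law,
\[
C_G:=1/R_G(s,t)=1+1/r_G .
\]
Our algorithms return a number $\hC$ with $\hC\le C_G\le\alpha\hC$. Then $1/(\alpha\hC)$ is an $\alpha$-approximation of $R_G(s,t)$.

For the lower bounds, note that no answer is valid both for a graph with $C_G=1$ and for a graph with $C_G>\alpha$. So the output distributions of a correct algorithm on two such (possibly random) inputs have total variation distance at least $0.2$. An edge of the complete graph on $d+1$ vertices has $C_G=(d+1)/2$. Hence, for $n>d$,
\begin{equation}\label{eq:one}
Q(n,d,\alpha)\ge1\qquad\text{whenever }\alpha<(d+1)/2 .
\end{equation}

The \emph{energy} of a flow is the sum of the squares of its values on the edges. For disjoint vertex sets $A,B$, let $C(A,B)$ be the effective conductance between them after each is contracted to a vertex. We use the following standard facts (see~\cite{LP,LPW}).

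\begin{lemma}\label{lem:facts}
In a graph with $m$ edges:
\begin{enumerate}
\item $1/C(A,B)$ is the least energy of a unit flow from $A$ to $B$. Also, $C(A,B)$ is the minimum of $\sum_{(u,v)\in E}(\phi(u)-\phi(v))^2$ over all $\phi$ equal to $1$ on $A$ and $0$ on $B$. The minimum is attained by a function with values in $[0,1]$. If $C(A,B)>0$, its differences divided by $C(A,B)$ form the optimal unit flow.
\item For a simple random walk from $x$, let $\tau$ be the first positive time at which it is in $A\cup B$. Then
\[
\sum_{x\in A}d(x)\Pr\nolimits_x[\text{the walk is in $B$ at time }\tau]=C(A,B),
\qquad
\sum_{x\in A}d(x)\,\E_x[\tau]\le2m .
\]
The inequality follows from Kac's return time formula.
\item If the graph is connected and $\lambda_2$ is the second smallest eigenvalue of its Laplacian, then a demand vector $f\perp\mathbf 1$ can be routed with energy at most $\|f\|_2^2/\lambda_2$.
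\end{enumerate}
\end{lemma}

\noindent\textbf{Expanders.} For every even $k\ge4$ there is a simple $3$-regular graph on $k$ vertices whose edge expansion is at least a universal positive constant~\cite{Bol}. (For the finitely many small $k$, any connected one will do.) Subdividing each edge once changes the expansion by at most a constant factor. By Cheeger's inequality, the subdivided graph has $\lambda_2=\Omega(1)$.

\section{Conductance and Breadth-First Search}\label{sec:bfs}

In this section $G$ has maximum degree at most $d$, so $s$ and $t$ have degree at most $b$ in $G^\circ$. All distances are measured in $G^\circ$. Let $\Delta\in[2,\infty]$ be the distance from $s$ to $t$. The first lemma shows that knowing a finite $\Delta$ gives a ratio slightly better than $d/2$.

\begin{lemma}\label{lem:dist}
We always have $1\le C_G\le(d+1)/2$. Moreover:
\begin{enumerate}
\item If $\Delta\ge2h$ for an integer $h\ge1$, then $C_G\le\frac d2(1+b^{-h})$.
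\item If $\Delta<\infty$, then $1+\frac1\Delta\le C_G\le\frac d2\big(1-\frac1{3\Delta+3}\big)\big(1+\frac1\Delta\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the cutset argument of Nash-Williams. For $j\le\Delta$, the edges between distances $j-1$ and $j$ from $s$ form an $s$--$t$ cut with at most $b^j$ edges. A unit flow has energy at least $b^{-j}$ on this cut. The same holds from $t$. If $i+i'\le\Delta$, the first $i$ cuts around $s$ and the first $i'$ cuts around $t$ are pairwise disjoint, so
\begin{equation}\label{eq:cuts}
r_G\ge\sum_{j=1}^ib^{-j}+\sum_{j=1}^{i'}b^{-j}.
\end{equation}
Taking $i=i'=h$ gives $r_G\ge2(1-b^{-h})/(b-1)$, that is,
\begin{equation}\label{eq:cuts2}
C_G\le\frac d2\left(1+\frac1{d\,(1+b+\dots+b^{h-1})}\right).
\end{equation}
This proves the first item, and $h=1$ gives $C_G\le(d+1)/2$.

A shortest path shows that $r_G\le\Delta$. The upper bound in the second item equals $\frac d2(1+\frac2{3\Delta})$. For $\Delta\ne3$ it follows from~\eqref{eq:cuts2} with $h=\lfloor\Delta/2\rfloor$, since the denominator there is at least $3(2^h-1)\ge3\Delta/2$. For $\Delta=3$, use~\eqref{eq:cuts} with $i=2$ and $i'=1$. This gives $C_G\le\frac d2(1+\frac1{2b+1})$, and $\frac1{2b+1}\le\frac15<\frac29$.
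\end{proof}

In particular, returning $\hC=1$ achieves ratio $(d+1)/2$ with no queries.

Next we locate the conductance in excess of $d/2$. Discard the components of $G^\circ$ that contain neither $s$ nor $t$. Let $\rho(x)$ be the distance from $x$ to $\{s,t\}$. Give each $x\notin\{s,t\}$ a parent, namely a neighbor at distance $\rho(x)-1$. This defines a breadth-first forest with two trees, rooted at $s$ and $t$. A \emph{cross edge} is an edge $(x,y)$ of $G^\circ$ with $x$ in the tree of $s$ and $y$ in the tree of $t$. Its \emph{weight} is $b^{-\rho(x)-\rho(y)}$.

\begin{lemma}\label{lem:cross}
If $W$ is the total weight of the cross edges, then $C_G\le d/2+W$.
\end{lemma}

\begin{proof}
Put $f(x)=b^{-\rho(x)}$ and $\kappa=1-1/b$. Give each vertex $x$ exactly $b$ slots, each with budget $\kappa f(x)^2$. Assign the edges at $x$, other than the edge to its parent, to distinct slots. If $y$ is a child of $x$, then
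\[
\kappa f(x)^2=(f(x)-f(y))^2+b\,\kappa f(y)^2 .
\]
So the slot of a forest edge pays exactly for that edge and for all slots of the child. Summing over the forest, the total budget $2b\kappa=2(b-1)$ of the two roots equals the sum of $(f(x)-f(y))^2$ over the forest edges plus the budgets of all slots that hold no forest edge.

A non-forest edge $(x,y)$ occupies a slot at each end. Since $|\rho(x)-\rho(y)|\le1$, it satisfies $(f(x)-f(y))^2\le\kappa f(x)^2+\kappa f(y)^2$. Therefore
\[
\sum_{(x,y)\in E(G^\circ)}(f(x)-f(y))^2\le2(b-1).
\]
Now let $\phi=f$ on the tree of $s$ and $\phi=-f$ on the tree of $t$. Replacing $f$ by $\phi$ increases the term of each cross edge by $4f(x)f(y)$ and changes no other term. As $\phi(s)-\phi(t)=2$, Lemma~\ref{lem:facts} gives $1/r_G\le(2(b-1)+4W)/4$. Hence $C_G\le d/2+W$.
\end{proof}

\section{Lower Bounds below the Threshold}\label{sec:linear}

In this section we prove the lower bounds of Theorems~\ref{thm:uniform} and~\ref{thm:free}. All constants are universal. Let $w=\lfloor d/3\rfloor\ge d/5$, and let $y$ be the largest even integer with $12yw\le n$. Since $n\ge16d$, we have $y\ge4$ and $yw>n/18$. We build a graph $H_s$ in three steps.

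\begin{enumerate}
\item \emph{The expander $X$.} Take a $3$-regular expander on $2y$ vertices and subdivide its $3y$ edges. Replace each vertex by a class of $w$ vertices and each edge by a complete bipartite graph. On vectors that are constant on classes, the Laplacian of $X$ acts as $w$ times the Laplacian of the subdivided graph. On the orthogonal complement, its eigenvalues are $2w$ and $3w$. So $\lambda_2(X)=\Omega(d)$. The vertices in the $3y$ subdivision classes have degree $2w$, and each has room for $w$ more edges.

\item \emph{The switchable edges $F$.} Pair up $y$ of the subdivision classes and join each pair by a complete bipartite graph. This adds a set $F$ of $yw^2/2=\Theta(nd)$ edges. Call the $Z=2yw$ vertices of the other subdivision classes \emph{entries}.

\item \emph{The tree.} Take the first $N=\lfloor Z/5\rfloor$ vertices, in breadth-first order, of the infinite $b$-ary tree with root $s$. At most $Nb<wZ$ edges of the infinite tree leave this set. List them in breadth-first order and attach their outer ends to the entries cyclically. Each entry receives at most $w$ edges, and some entry receives fewer. Since $Z\ge8w>b$, no parallel edges arise.
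\end{enumerate}

The graph $H_s$ has at most $6yw\le n/2$ vertices. Let $H_t$ be a copy of it with root $t$, and write $\bar v$ for the copy of $v$. Form $G_0$ from $H_s$, $H_t$ and the edge $(s,t)$. Hang the remaining vertices as a path from an entry with spare degree. Then $G_0$ is connected, has maximum degree at most $d$, and has $C_{G_0}=1$.

The set $F$ is a union of $w$ matchings of size $yw/2$. List these matchings one after another. Given $1\le\ell\le|F|$, cut from the list $\lfloor|F|/\ell\rfloor$ disjoint \emph{blocks} of $\ell$ consecutive edges. For a block $B$, obtain $G_B$ from $G_0$ by replacing $(u,v)$ and $(\bar u,\bar v)$ with $(u,\bar v)$ and $(\bar u,v)$ for every $(u,v)\in B$. The new edges take the places of the old ones in the adjacency lists. We prove the following claim in Section~\ref{sec:flowproof}.

\begin{claim}\label{clm:flow}
There is a universal $c_1\ge1$ such that $r_{G_B}\le\frac2{d-2}+\frac{c_1}\ell$ for every block $B$. If step 3 instead joins $s$ directly to every entry, and the path is hung from $s$, then $r_{G_B}\le\frac{18}n+\frac{c_1}\ell$.
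\end{claim}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:uniform} and~\ref{thm:free}]
Suppose that $C_{G_B}>\alpha$ for every block $B$. Fix the coins of an algorithm with $q$ queries and run it on $G_0$. The answer to each query differs in $G_B$ for at most one $B$. So for a uniformly random block, the outputs on $G_0$ and $G_B$ differ with probability at most $q/\lfloor|F|/\ell\rfloor$. A correct algorithm therefore has $q\ge0.2\lfloor|F|/\ell\rfloor=\Omega(nd/\ell)$.

For Theorem~\ref{thm:uniform} we may assume $\alpha<d/2$. Take $\ell=\lceil c_1\alpha d/(d-2\alpha)\rceil$. Then
\[
(\alpha-1)\,r_{G_B}\le\frac{2\alpha-2}{d-2}+\frac{(\alpha-1)(d-2\alpha)}{\alpha d}<\frac{2\alpha-2}{d-2}+\frac{d-2\alpha}{d-2}=1 .
\]
So $C_{G_B}>\alpha$, and $q=\Omega(nd/\ell)=\Omega(n(d/\alpha-2))$. If this $\ell$ exceeds $|F|$, the claimed bound is $O(1)$ and follows from~\eqref{eq:one}.

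For Theorem~\ref{thm:free}, use the second construction with $\ell=\lceil2c_1\alpha\rceil$. As $\alpha\le n/36$, we get $r_{G_B}\le1/\alpha$, and so $q=\Omega(nd/\alpha)$. If $\ell>|F|$, it again suffices to show that one query is needed. This holds because $s$ and $t$ may have $n-2$ common neighbors of degree $2$, in which case $C_G=n/2>\alpha$.
\end{proof}

\subsection{Proof of Claim~\ref{clm:flow}}\label{sec:flowproof}

We construct a unit flow. First split the flow evenly down the tree from $s$, so that an edge leading to depth $j$ carries $b^{-j}$. This includes the edges that were attached to entries. The energy of this part is at most $\sum_{j\ge1}b^{-j}=1/(d-2)$.

Let $\mu(v)$ be the flow arriving at entry $v$. If $j$ is the first depth that the $N$ tree vertices do not fill, then $N\le2b^j$. So each attached edge carries at most $2/N$. The flows are non-increasing along the list of attached edges. Hence each edge at $v$ except the first carries at most the average of the $Z$ edges preceding it in the list. It follows that $\mu(v)\le2/N+1/Z=O(1/n)$.

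Send $1/(2\ell)$ across each of the $2\ell$ new edges between $H_s$ and $H_t$, at energy $1/(2\ell)$. Let $\nu(v)$ be the amount leaving $v\in H_s$ in this way. A block meets at most $2\ell/(yw)+2$ of the matchings, so $\nu(v)\le1/(yw)+1/\ell$. Both $\mu$ and $\nu$ are probability vectors. By Lemma~\ref{lem:facts}, we can route $\mu-\nu$ inside $X$ with energy at most
\[
\frac{\|\mu-\nu\|_2^2}{\lambda_2(X)}\le\frac{\|\mu\|_\infty+\|\nu\|_\infty}{\lambda_2(X)}=O\Big(\frac1{nd}+\frac1{\ell d}\Big)=O\Big(\frac1\ell\Big),
\]
where the last step uses $\ell\le|F|=O(nd)$. In $H_t$, use the mirror image of the flow in $H_s$, reversed. The parts use disjoint sets of edges, so their energies add. This proves the first bound. In the second construction, send $1/Z$ from $s$ to each entry, at energy $1/Z\le9/n$, and continue in the same way. \qed

\section{Lower Bound at and above the Threshold}\label{sec:birthday}

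In this section we prove the following lemma, which supplies both the $\sqrt n$ and the $\sqrt{\log(1/\eps)/\eps}$ lower bounds.

\begin{lemma}\label{lem:birthday}
For every $d\ge3$ there is $K_0$ with the following property. Let $K\ge K_0$ be a multiple of $10$. If $n\ge8Kb^{K+1}$ and $\alpha\le d/2+b^{-K-2}/5$, then $Q(n,d,\alpha)=\Omega_d(\sqrt{Kb^K})$.
\end{lemma}

We first define a random $d$-regular graph $\Gamma$. Let $D=K+\lceil\log_bK\rceil$, so that $Kb^K\le b^D\le Kb^{K+1}$. Choose $k$ uniformly among the $K/10$ integers in $(K/2,3K/5]$, and put
\[
M=b^{2k-K},\qquad\theta=M/b^k=b^{k-K}.
\]
\begin{enumerate}
\item Take two complete $b$-ary trees of depth $D$ and join their roots $s$ and $t$ by an edge. Write $\bar x$ for the mirror image of $x$. The number $N$ of vertices satisfies $2b^D\le N\le4b^D$ and does not depend on $k$.

\item Below each of the $M$ vertices of depth $2k-K$ in the tree of $s$, fix one descendant $x$ of depth $k$ and one child $x'$ of $x$. Replace $(x,x')$ and $(\bar x,\bar x')$ with $(x,\bar x)$ and $(x',\bar x')$. Call $(x,\bar x)$ a \emph{shortcut} and its two ends \emph{portals}. The vertices that are still connected to $s$ are \emph{live}. The others are \emph{dead}. They form $M$ trees and make up at most a $\theta$ fraction of all vertices.

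\item Color each leaf by its position in $[b]$ among its siblings. For each $(i,j)\in[b]^2$, add a uniformly random perfect matching between the live leaves of color $i$ on the side of $s$ and the live leaves of color $j$ on the side of $t$. Do the same for the dead leaves. All matchings are independent.
\end{enumerate}
The graph $\Gamma$ is simple and $d$-regular. Each dead matching has size $\theta b^{D-2}$, and each live matching has size at least $b^{D-1}/2$. We defer the next two claims to Section~\ref{sec:birthdayproofs}. The second says that cycles in $\Gamma$ are hard to find.

\begin{claim}\label{clm:gain}
For every outcome of the random choices, $C_\Gamma\ge d/2+b^{-K-2}/4$.
\end{claim}

\begin{claim}\label{clm:cycle}
Let $x_0,x_1,\dots$ be a non-backtracking random walk in $\Gamma$ whose first step $(x_0,x_1)$ is $(s,t)$, or $(t,s)$, or a uniformly random directed edge. Fix $0\le i<j\le\sqrt{Kb^K}$. The probability, over $\Gamma$ and the walk, that $x_0,\dots,x_{j-1}$ are distinct and $x_j=x_i$ is $O_d(1/(Kb^K))$.
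\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:birthday}]
Let $\widehat\Gamma$ consist of two copies of $\Gamma$, with root edges $(s_1,t_1)$ and $(s_2,t_2)$, and $n-2N\ge0$ isolated vertices. We define two inputs.
\begin{itemize}
\item $G^+$ is $\widehat\Gamma$ without $(s_2,t_2)$, and the given pair is $(s_1,t_1)$. By Claim~\ref{clm:gain}, $C_{G^+}>\alpha$.
\item $G^-$ is $\widehat\Gamma$ with both root edges removed and the edge $(s_1,t_2)$ added. The given pair is $(s_1,t_2)$. This edge is a bridge, so $C_{G^-}=1$.
\end{itemize}
Label the given pair $1,2$, label the other vertices uniformly at random, and order each adjacency list uniformly at random. We strengthen the oracle so that a query at a vertex returns its whole list. Fix the coins of an algorithm with $q\le c\sqrt{Kb^K}$ queries, where $c=c(d)$ is small.

\emph{An ideal oracle.} Consider an oracle that maintains a forest $\mathcal F$ on labels, initially the single edge $(1,2)$. When a label that has not yet appeared is queried, the oracle declares it isolated with probability $1-2N/n$, and otherwise makes it the root of a new tree. When a node of $\mathcal F$ is queried for the first time, the oracle brings its degree up to $d$ by adding children with uniformly random unused labels. It returns the neighbors in uniformly random order. This oracle depends neither on $\Gamma$ nor on the sign $\pm$. It suffices to show that, for each sign, the real and ideal answers can be coupled to differ with probability less than $0.1$.

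Fix a sign. We define a random map $\pi$ from the nodes to $\widehat\Gamma$. Map $1$ and $2$ to the given pair, and add two dummy nodes mapped to the other two of $s_1,t_1,s_2,t_2$. In place of the edge $(1,2)$, join these four nodes by two edges, corresponding to $(s_1,t_1)$ and $(s_2,t_2)$. Each of the four counts as the parent of its partner. Map every other root to an independent uniform non-isolated vertex, and every isolated label to an independent uniform isolated vertex. Map the children of a node $v$ by a uniformly random bijection onto the neighbors of $\pi(v)$ in $\widehat\Gamma$, omitting the image of the parent of $v$ if there is one.

The real oracle can be run with the same random choices, revealing labels and list orders only when they are needed. For a new label it draws a uniform vertex, and redraws if that vertex already has a label. Its answers agree with the ideal ones until it draws, or reveals as a child, a vertex that was already seen or is one of $s_1,t_1,s_2,t_2$. Hence the two oracles agree whenever $\pi$ is injective.

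\emph{The probability of a collision.} The probability that some isolated vertex is drawn twice is at most $q^2/n$. For the other collisions, condition on the ideal transcript. This fixes $\mathcal F$ and leaves the distribution of $\Gamma$, including $k$, unchanged. There are at most $4+q(d+1)\le\sqrt{Kb^K}$ nodes. Order them by time of creation, with the four special nodes first. For fixed $u$ and $v$, we bound the probability that $v$ is the first node to repeat an image and that $u$ is the earlier node with this image.

Suppose that $u$ and $v$ lie in different trees. The two special trees are mapped into different copies of $\Gamma$, so we may assume that one of $u,v$ lies in a tree with a random root. By regularity, its image is uniform on the $2N$ non-isolated vertices. Given $\Gamma$, it is independent of the other image. So the probability is at most $1/(2N)$.

Suppose that $u$ and $v$ lie in the same tree. The subtree spanned by $u$, $v$ and the root (or the root edge) is mapped injectively, except that $\pi(u)=\pi(v)$. Its image is a path, possibly of length zero, followed by a cycle. Traverse it as a walk: start with the root edge or at the root, go down to $\pi(v)$, and go back along the branch of $u$ until the cycle closes. This walk is as in Claim~\ref{clm:cycle}, with $i$, $j$ and the starting rule determined by $\mathcal F,u,v$. A given walk arises in this way with at most twice its probability under the non-backtracking walk. Indeed, the two probabilities differ only at a branching node, where two children receive prescribed images with probability $1/(b(b-1))\le2/b^2$. So Claim~\ref{clm:cycle} bounds this case by $O_d(1/(Kb^K))$.

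Summing over the pairs, $\pi$ fails to be injective with probability $O_d((q+1)^2/(Kb^K))$. This is less than $0.1$ when $c$ is small and $K_0$ is large.
\end{proof}

\subsection{Proofs of Claim~\ref{clm:gain} and Claim~\ref{clm:cycle}}\label{sec:birthdayproofs}

\begin{proof}[Proof of Claim~\ref{clm:gain}]
Send a unit flow from $s$, splitting it evenly among the $b$ onward edges at each live vertex on the side of $s$. Collect it symmetrically on the side of $t$. Each shortcut carries $b^{-k-1}$, and each live matching edge carries $b^{-D-1}$.

Compare this with the evenly split flows on two infinite $b$-ary trees, which have total energy $2/(d-2)$. A shortcut or matching edge carrying $f$ has energy $f^2$. It takes the place of two infinite branches of total energy $2f^2b/(b-1)\ge2f^2$. Counting only the savings at the shortcuts,
\[
r_\Gamma\le\frac2{d-2}-Mb^{-2k-2}=\frac2{d-2}-b^{-K-2}.
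\]
Since $2/(d-2)\le2$, convexity of $1/r$ gives $1/r_\Gamma\ge(d-2)/2+b^{-K-2}/4$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:cycle}]
Deleting the matching edges and the shortcuts from $\Gamma$ leaves a forest. We consider three cases for the cycle $x_i,\dots,x_j$.

\emph{Case 1: the cycle contains a matching edge.} Fix $k$. For a vertex $v$, let $\mathcal P(v)$ be the set of non-backtracking paths from a leaf to $v$ that use no matching edge. This set does not depend on the matchings. A leaf has only one non-matching edge, so no interior vertex of such a path is a leaf. The reversals of the paths of positive length are therefore mutually exclusive initial segments of a non-backtracking walk from $v$. The reversal of $\gamma$ has probability $(b/d)\,b^{-|\gamma|}$. Thus
\[
\sum_{\gamma\in\mathcal P(v)}b^{-|\gamma|}\le1+d/b\le3 .
\]
After the last matching edge $(x_p,x_{p+1})$ of the cycle, the walk follows some $\gamma\in\mathcal P(x_i)$, and $p=j-|\gamma|-1\ge i$. Condition on $x_0,\dots,x_i$ and fix $\gamma$. Given distinct $x_0,\dots,x_p$, the matchings are uniform subject to containing the edges traversed so far. Let $S$ be the size of the matchings in the part, live or dead, that contains $x_i$. We have $S\ge Kb^{K/2-2}\ge2j$ for large $K$. The only traversed edge at $x_p$ is the one by which the walk arrived. So the next step is a matching edge to the first vertex of $\gamma$ with probability at most $1/(S-j)\le2/S$. The walk then follows $\gamma$ with probability at most $b^{-|\gamma|}$. Summing over $\gamma$ gives $6/S$. The vertex $x_i$ is dead with probability at most $\theta$, so this case has probability at most
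\[
\frac{12}{b^{D-1}}+\theta\cdot\frac6{\theta b^{D-2}}=O_d\Big(\frac1{Kb^K}\Big).
\]

\emph{Case 2: the cycle contains no matching edge and at least two shortcuts.} Fix $\Gamma$. Any fixed step of the walk is a shortcut with probability at most $\theta$. For the uniform start, this probability is $2M/(dN)\le\theta$. For the other starts, the $k$ steps after $(x_0,x_1)$ descend a tree, and the next step is uniform over $b^{k+1}$ directed edges. The non-backtracking transition matrix on directed edges is doubly stochastic. So from then on each directed edge has probability at most $b^{-k-1}$, and $2Mb^{-k-1}\le\theta$.

The first shortcut of the cycle is among its first $2D+2$ steps. From the portal $z$ that it reaches, the walk must follow a forest path to another portal. On the same side, the number of portals whose lowest common ancestor with $z$ is $a$ levels up is zero for $a\le K-k$, and at most $\theta b^a$ otherwise. They are at distance $2a$. The $M$ portals on the other side are at forest distance $2k+1$. So the walk follows such a path with probability at most
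\[
\sum_{a>K-k}\theta b^{-a}+Mb^{-2k-1}\le\theta^2+b^{-K-1}\le2\theta^2 .
\]
Since $\theta\le b^{-2K/5}$, this case has probability $O(D\theta^3)=O(Kb^{-6K/5})=O(1/(Kb^K))$.

\emph{Case 3: the cycle contains no matching edge and exactly one shortcut.} There are $M$ such cycles. Each contains $(s,t)$ and has length $2k+2$. So this case requires $2k+2=j-i$, which has probability at most $10/K$. Fix this $k$. If the walk starts on the root edge, then $x_0$ lies on the cycle, so $i=0$ and the probability is $Mb^{-2k-1}=b^{-K-1}$. For the uniform start, $(x_i,x_{i+1})$ is uniform, and the probability is at most $\frac{2(2k+2)}{dN}Mb^{-2k-1}\le b^{-K-1}$. So this case also has probability $O(1/(Kb^K))$.
\end{proof}

\section{Approximation Algorithms up to the Threshold}\label{sec:below}

In this section we prove the upper bounds of Theorems~\ref{thm:uniform} and~\ref{thm:free}. All constants are universal. Far from the threshold, the estimator of~\cite{PLYG} is enough.

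\begin{lemma}\label{lem:coarse}
On graphs with at most $m$ edges, any ratio $\alpha\ge1$ is achievable with $O(1+m/\alpha)$ queries.
\end{lemma}

\begin{proof}
If $\alpha<32$, read the component of $s$. If $d(s)\le\alpha$, return $\hC=1$, which is valid since $C_G\le d(s)$. Otherwise run $J=\lceil64d(s)/\alpha\rceil$ random walks in $G$ from $s$, each until its next visit to $\{s,t\}$. Let $X$ count those that end at $t$, and return $\hC=\max\{1,Xd(s)/(16J)\}$.

By Lemma~\ref{lem:facts}, $X$ is binomial with mean $JC_G/d(s)$. Markov's inequality gives $\hC\le C_G$ except with probability $1/16$. If $C_G\le\alpha$, then clearly $C_G\le\alpha\hC$. Otherwise $\E X\ge64$, and Chebyshev's inequality gives $X\ge\E X/2$, hence $C_G\le32\hC$, except with probability $1/16$. The expected number of steps is at most $2mJ/d(s)\le130m/\alpha$. Stopping at $16$ times this bound adds at most $1/16$ to the failure probability.
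\end{proof}

Near the threshold, Lemma~\ref{lem:coarse} still uses $\Theta(n)$ queries. We do better by replacing $s$ and $t$ with balls.

\begin{lemma}\label{lem:fine}
For $0<\delta\le1/100$ and $\alpha=\frac d2(1-\delta)$, we have $Q(n,d,\alpha)=O(\delta n+d/\delta)$.
\end{lemma}

Let $h=\lceil\log_b(1/\delta)\rceil$, so that $1/\delta\le b^h<b/\delta$. Let $A$ and $B$ be the balls of radius $h$ around $s$ and $t$ in $G^\circ$. When they are disjoint, let $I=C(A,B)$ in $G^\circ$. Put $I_0=d/(42\delta)$. The following claim is proved in Section~\ref{sec:ballproof}.

\begin{claim}\label{clm:balls}
Suppose that $A\cap B=\emptyset$. If $I\le I_0$, then $C_G\le\alpha$. If $I\ge I_0/4$, then $\frac{22}{21}\le C_G\le\frac{22}{21}\alpha$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:fine}]
Find $A$ and $B$ by reading the lists of the vertices within distance $h-1$ of $s$ or $t$. This takes $O(b^h)=O(d/\delta)$ queries. If the balls meet, we know the distance $\Delta\le2h$, and we return $1+1/\Delta$. This is valid by Lemma~\ref{lem:dist}, because $3\Delta+3\le6\log_2(1/\delta)+9\le1/\delta$.

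Otherwise, list the vertices at distance exactly $h$ from $s$, and pad the list with dummies to length $b^h$. A \emph{trial} picks a uniform item $x$ of the list. If $x$ is a vertex, then with probability $d(x)/d$ it runs a random walk in $G^\circ$ from $x$ until the next visit to $A\cup B$. The trial succeeds if a walk is run and ends in $B$. The unlisted vertices of $A$ have no neighbors outside $A$. So by Lemma~\ref{lem:facts}, a trial succeeds with probability $I/(db^h)$ and takes at most $n/b^h$ steps in expectation.

Run $J=\lceil64db^h/I_0\rceil$ trials. Since $42\le db^h/I_0\le42b$, we have $J\le65db^h/I_0=O(d)$. Return $22/21$ if at least $32$ trials succeed, and return $1$ otherwise. If $I_0/4\le I\le I_0$, both answers are valid by Claim~\ref{clm:balls}. If $I>I_0$, the expected number of successes is at least $64$, and if $I<I_0/4$, it is at most $65/4$. In both cases Chebyshev's inequality and Claim~\ref{clm:balls} bound the error probability by $1/10$. The expected number of steps is at most $65nd/I_0=O(\delta n)$, and we stop at ten times this bound.
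\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:uniform} and~\ref{thm:free}]
The graphs in Theorem~\ref{thm:free} have $O(nd)$ edges, so Lemma~\ref{lem:coarse} gives $O(nd/\alpha)$.

For Theorem~\ref{thm:uniform}, put $\delta=1-2\alpha/d$. Then $n(d/\alpha-2)=\delta nd/\alpha\ge2\delta n$. If $\delta>1/100$, Lemma~\ref{lem:coarse} gives $O(nd/\alpha)=O(\delta nd/\alpha)$. If $\delta\le1/100<\sqrt{d/n}$, it gives $O(n)=O(\sqrt{nd})$. Otherwise apply Lemma~\ref{lem:fine} with $\max\{\delta,\sqrt{d/n}\}$ in place of $\delta$. This achieves a ratio of at most $\alpha$ with $O(\delta n+\sqrt{nd})$ queries.
\end{proof}

\subsection{Proof of Claim~\ref{clm:balls}}\label{sec:ballproof}

Suppose that $I\le I_0$. As in~\eqref{eq:cuts}, a unit $s$--$t$ flow in $G^\circ$ has energy at least $2(1-b^{-h})/(d-2)$ on the edges inside $A$ or inside $B$. On the other edges it is a unit flow from $A$ to $B$, with energy at least $1/I$. Using $d\le3(d-2)$,
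\[
r_G\ge\frac{2(1-\delta)}{d-2}+\frac{42\delta}d\ge\frac{2(1+6\delta)}{d-2}.
\]
Hence $C_G\le1+\frac{d-2}2(1-3\delta)\le\frac d2(1-\delta)$.

Now suppose that $I\ge I_0/4$. Then $I\ge b^h/168$ and $I\ge1$. Take the optimal unit flow from $A$ to $B$. It has energy $1/I\le1$, it vanishes inside $A$ and inside $B$, and each edge leaving $A$ carries an amount in $[0,1/I]$. Extend it inside $A$ by supplying these edges from $s$ along a breadth-first tree. A tree edge leading to depth $j$ supplies at most $b^{h+1-j}$ edges leaving $A$, so it carries at most $\min\{1,168\,b^{1-j}\}$. The amounts at each depth sum to $1$. The added energy is therefore at most
\[
\sum_{j\ge1}\min\{1,\,168\cdot2^{1-j}\}<10 .
\]
Extending the flow inside $B$ in the same way gives $r_G\le21$, that is, $C_G\ge22/21$. Finally, $\Delta>2h$, so Lemma~\ref{lem:dist} gives $C_G\le\frac d2(1+\delta)\le\frac{22}{21}\cdot\frac d2(1-\delta)$. \qed

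\section{Approximation Algorithm above the Threshold}\label{sec:above}

\begin{lemma}\label{lem:above}
For $0<\eps<1/2$, we have $Q(n,d,d/2+\eps)=O_d\big(\sqrt{\log(1/\eps)/\eps}\big)$.
\end{lemma}

Set
\[
K=\lceil\log_b(4b/\eps)\rceil,\qquad T=\sqrt{K/\eps},\qquad h=\lceil\log_bT\rceil,\qquad a=1000b^2 .
\]
In this section a \emph{walk} is a non-backtracking walk in $G^\circ$ from $s$ or $t$. It takes each of its at most $b$ available edges with probability $1/b$, and halts with the remaining probability. So it follows any given non-backtracking path of length $j$ from its start with probability exactly $b^{-j}$. The algorithm is as follows.

\begin{enumerate}
\item Read the lists of all vertices within distance $h+1$ of $s$ or $t$.
\item For each $\sigma\in\{1,2,4,\dots\}$ with $\sigma\le K$, run $q_\sigma=\lceil aT(\sigma/K)^{1/4}/\sigma\rceil$ independent walks from each of $s$ and $t$, for at most $h+4\sigma$ steps each.
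\item If the edges seen contain no $s$--$t$ path in $G^\circ$, return $1$.
\item Otherwise let $\Delta'$ be the length of such a path. Find the balls of radius $\lceil\log_b\Delta'\rceil$ around $s$ and $t$ in $G^\circ$. If they meet, they reveal $\Delta$, and we return $1+1/\Delta$. If not, return $1+1/\Delta'$.
\end{enumerate}

\begin{claim}\label{clm:find}
If $C_G>d/2+\eps$, then steps 1 and 2 find an $s$--$t$ path in $G^\circ$ with probability at least $3/4$.
\end{claim}

We prove Claim~\ref{clm:find} in Section~\ref{sec:findproof}.

\begin{proof}[Proof of Lemma~\ref{lem:above}]
By Lemma~\ref{lem:dist}, either answer in step 4 has ratio at most $d/2$. The answer in step 3 is valid unless $C_G>d/2+\eps$. So correctness follows from Claim~\ref{clm:find}.

Step 1 takes $O_d(T)$ queries. The first $h$ steps of a walk need no further queries. So step 2 takes $O_d(\sum_\sigma\sigma q_\sigma)=O_d(T+K)$ queries, and this is $O_d(T)$ because $K=O(1/\eps)$. The path uses only edges that were seen, so $\Delta'=O_d(T)$, and step 4 takes $O_d(\Delta')$ queries.
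\end{proof}

We can now assemble the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The third case follows from Lemma~\ref{lem:dist}. The other upper bounds follow from Theorem~\ref{thm:uniform} and Lemma~\ref{lem:above}, since $Q$ is non-increasing in $\alpha$ and $n(d/\alpha-2)=2(d/2-\alpha)n/\alpha$. Theorem~\ref{thm:uniform} also gives the lower bound $\Omega_d((d/2-\alpha)n)$.

For the remaining lower bounds, let $K\ge K_0$ be the largest multiple of $10$ that satisfies both hypotheses of Lemma~\ref{lem:birthday}. If there is none, then $n=O_d(1)$ or $\alpha-d/2=\Omega_d(1)$, and~\eqref{eq:one} suffices. Otherwise $K+10$ violates one of the hypotheses. If it violates the first, then $Kb^K=\Omega_d(n)$. If it violates the second, then $\alpha=d/2+\eps$ with $\eps>b^{-K-12}/5$, and so $Kb^K=\Omega_d(\log(1/\eps)/\eps)$. In both cases Lemma~\ref{lem:birthday} gives the required bound.
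\end{proof}

\subsection{Proof of Claim~\ref{clm:find}}\label{sec:findproof}

\emph{Choosing a scale.} We use the forest of Lemma~\ref{lem:cross}, whose cross edges have total weight $W>\eps$. Call $\rho(y)$ the \emph{level} of a cross edge $(x,y)$, and note that $|\rho(x)-\rho(y)|\le1$. There are at most $b^{k+1}$ cross edges of level $k$, each of weight at most $b^{1-2k}$. So the levels above $K$ have total weight at most $2b^{1-K}\le\eps/2$. If some cross edge has level at most $h$, then step 1 finds a path. We may therefore assume that the levels in $(h,K]$ have total weight at least $\eps/2$.

Let $E_\sigma$ be the set of cross edges with level in $[h+\sigma,h+2\sigma)$, and let $W_\sigma$ be its weight. The sum of $\sqrt{\sigma/K}$ over the scales of step 2 is less than $3.5$. So some scale satisfies
\[
W_\sigma\ge\frac\eps7\sqrt{\sigma/K}.
\]
Fix this $\sigma$ and write $q=q_\sigma$.

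\emph{The first moment.} Suppose that a walk $\omega$ from $s$ descends the forest to a vertex $x$ and then takes an edge $(x,y)\in E_\sigma$. These events are disjoint for different edges. Let $Y$ be the number of consecutive steps from child to parent that $\omega$ takes next, capped at $\rho(y)-h$. Call the ancestor of $y$ that lies $Y$ levels above $y$ the \emph{summit} of $\omega$. It is determined within $h+4\sigma$ steps. Other walks from $s$ have no summit. Say that $\omega$ \emph{meets} a walk $\omega'$ from $t$ if $\omega$ has a summit and $\omega'$ begins with the forest path to that summit. A meeting reveals an $s$--$t$ path.

We have $\Pr[Y\ge j]=b^{-j}$ for $j\le\rho(y)-h$. Therefore
\[
\E[b^Y]=1+(\rho(y)-h)(1-1/b)\ge\sigma/2 .
\]
So the probability $p$ that two independent walks meet satisfies
\[
p=\sum_{(x,y)\in E_\sigma}b^{-\rho(x)-1}\,b^{-\rho(y)}\,\E[b^Y]\ge\frac{\sigma W_\sigma}{2b}.
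\]
Let $X$ be the number of meeting pairs among the $q^2$ pairs at this scale. By the choice of $q$ and $\sigma$, we have $\E X=q^2p\ge a^2/(14b)$.

\emph{The second moment.} A summit has depth at least $h$. So for any fixed $\omega$, a meeting has probability at most $b^{-h}$.

Next, fix a vertex $z$ in the tree of $t$. At most $b^{j+1}$ cross edges end at descendants $j$ levels below $z$. The walk $\omega$ descends to a given one, crosses it and climbs to $z$ with probability at most $b^{-(\rho(z)+j)}b^{-j}$. Hence $z$ is the summit with probability at most
\[
\sum_{j\ge0}b^{j+1}b^{-\rho(z)-2j}\le2b^{1-\rho(z)}.
\]
The initial forest path of $\omega'$ has at most one vertex at each depth. So for any fixed $\omega'$, a meeting has probability at most $\sum_{k\ge h}2b^{1-k}\le4b^{1-h}$.

Two pairs that share no walk are independent. Since $q\le2aT\le2ab^h$, we get
\[
\Var X\le q^2p+2q^3p\cdot4b^{1-h}\le17ab\,\E X .
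\]
By Chebyshev's inequality, $\Pr[X=0]\le17ab/\E X\le238b^2/a<1/4$. \qed

\end{document}
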